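\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}

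\begin{document}

\title[Cubic exponential sums to prime moduli]{On the distribution of cubic exponential sums\\ to prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponential sums with phase $a(x^3-3x)$ over the Eisenstein integers, for $a$ in a box of only $\exp((\log X)^{1/2+\varepsilon})$ elements of $\Q(\omega)$. We prove unconditionally that, for almost all such $a$, the sums cancel over the prime moduli of norm up to $X$. This is the first moment of the horizontal Sato-Tate conjecture. For moduli which are products of two primes of the same size, we prove the full Sato-Tate law for almost all such $a$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Statement of the result}

Let $R=\Z[\omega]$ be the ring of Eisenstein integers, let $\Nm$ be the norm, and put $e(z)=\exp(2i\pi(z+\ov z))$. All moduli will be primary, that is, congruent to $1$ modulo $3$. For $a=u/v$, with $u,v\in R$ coprime to $c$, we consider
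\begin{equation}
S(a,c)=\sum_{x\,(\mathrm{mod}\ c)}e\left(\frac{u\ov v\,(x^3-3x)}{c}\right),\qquad v\ov v\equiv1\pmod c.
\end{equation}
This is also the complete sum of the integral polynomial $u(v^2x^3-3x)$. It is real, and at a prime $\pi$ Weil's bound allows us to write
\[
S(a,\pi)=2\sqrt{\Nm(\pi)}\,\cos\theta_{a,\pi}.
\]
According to the horizontal Sato-Tate conjecture, for fixed $a$ the angles $\theta_{a,\pi}$ are equidistributed for $\mu_{ST}=\frac2\pi\sin^2\theta\,d\theta$. The first condition in Weyl's criterion is
\begin{equation}\label{eq:first}
\sum_{\Nm(\pi)\leqslant X}\cos\theta_{a,\pi}=o\left(\frac X{\log X}\right).
\end{equation}
Statements of this kind are known for cubic Gauss sums \cite{HBP} and for Sali\'e sums \cite{DFI}, whose monodromy is finite. They are open for $S(a,\pi)$ and for Kloosterman sums.

Two weaker forms of the problem have been studied. In the first, the modulus is allowed to be composite. Livn\'e and Patterson \cite{LP} evaluated the first moment of $S(1,c)$ over all moduli. Louvel \cite{Lou} proved that $S(1,c)$ takes both signs on moduli with at most $60$ prime factors, by adapting the work of Fouvry and Michel \cite{FM} on Kloosterman sums, and Mao \cite{Mao} has recently obtained an analogue over $\Z$. For Kloosterman sums the number of prime factors is now three \cite{HLZ,LZ,MX}.

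In the second form, the modulus is prime and the parameter varies. The results known to us rest on equidistribution modulo each single prime, and need a number of parameters which is a power of $X$. For example, Michel \cite{Mic} treats intervals of length $X^{1/2+\varepsilon}$; see also \cite{Shp,Xi}.

In this paper we prove \eqref{eq:first} for almost all members of a family of size $X^{o(1)}$. Fix real numbers $\alpha,\beta$ with
\[
0<\beta<\alpha<1,\qquad \alpha+\beta>1,
\]
and put $U=\exp((\log X)^\alpha)$ and $V=\exp((\log X)^\beta)$. Let $\cA$ be the set of pairs $(u,v)$ of non-zero elements of $R$ with $\Nm(u)\leqslant U$ and $\Nm(v)\leqslant V$. We write $a=u/v$ for such a pair. A property holds for \emph{almost all} $a\in\cA$ if the proportion of exceptions is $O((\log X)^{-\eta})$, for some $\eta=\eta(\alpha,\beta)>0$. Both exponents may be taken close to $1/2$, and then $\sharp\cA\leqslant\exp((\log X)^{1/2+\varepsilon})$.

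\begin{thm}\label{thm:primes}
Let $A>0$. For almost all $a=u/v\in\cA$,
\[
\Bigg|\sum_{\substack{\Nm(\pi)\leqslant X\\ \pi\nmid uv}}\cos\theta_{a,\pi}\Bigg|\leqslant\frac X{(\log X)^A}.
\]
\end{thm}

For two distinct primes, the Chinese remainder theorem gives
\[
S(a,\pi_1\pi_2)=4\sqrt{\Nm(\pi_1\pi_2)}\,\cos\theta_{a/\pi_2,\pi_1}\cos\theta_{a/\pi_1,\pi_2}.
\]
Here we obtain the whole distribution.

\begin{thm}\label{thm:two}
Let $\varepsilon>0$. For almost all $a\in\cA$ the following holds. For any two intervals $I_1,I_2$ of $[0,\pi]$, among the pairs of distinct primes $\pi_1,\pi_2\nmid uv$ with norms in $(\frac12\sqrt X,\sqrt X]$, the proportion for which
\[
\theta_{a/\pi_2,\pi_1}\in I_1\quad\text{and}\quad\theta_{a/\pi_1,\pi_2}\in I_2
\]
differs from $\mu_{ST}(I_1)\mu_{ST}(I_2)$ by at most $\varepsilon$. In particular $S(a,\pi_1\pi_2)$ takes each sign for a proportion $\frac12+O(\varepsilon)$ of these pairs.
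\end{thm}

\subsection{Outline of the proof of Theorem \ref{thm:primes}}

Put $K(a,c)=S(a,c)/\sqrt{\Nm(c)}$ if $c$ is square-free and coprime to $uv$, and $K(a,c)=0$ otherwise. Let
\[
\Delta=\exp\big((\log X)^{(\alpha+\beta)/2}\big),
\]
which exceeds every fixed power of $V$. We use two estimates. The first extends \cite[Theorem 1.3]{Lou} to a variable parameter. The point is that the level of distribution does not decrease with $u$.

\begin{thm}\label{thm:prog}
Fix $C>0$. Let $W$ be smooth, supported in $[(\log X)^{-C},1]$, with $W^{(j)}\ll_j(\log X)^{Cj}$. If $a\in\cA$ and $\tau(uv)\leqslant(\log X)^C$, then
\[
\sum_{\Nm(d)\leqslant\sqrt X/\Delta}\Bigg|\sum_{c\equiv0\,(\mathrm{mod}\ d)}K(a,c)\,W\left(\frac{\Nm(c)}X\right)\Bigg|\ll XV^{-1/6}.
\]
\end{thm}

The second is the main new ingredient. The weights in it are arbitrary, and need not have a bilinear shape.

\begin{thm}\label{thm:large}
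Let $A>0$. Let $w(c)$ be complex numbers with $|w(c)|\leqslant\tau(c)$, supported on moduli of norm at most $X$ which have no prime factor of norm greater than $\Delta\sqrt X$. Then, for almost all $a\in\cA$,
\[
\Big|\sum_cw(c)K(a,c)\Big|\leqslant\frac X{(\log X)^A}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $\delta=(\log X)^{-A-1}$. Choose $W$ as in Theorem \ref{thm:prog}, with $0\leqslant W\leqslant1$ and $W=1$ on $[2\delta,1-\delta]$, and put
\[
w(c)=W\left(\frac{\Nm(c)}X\right)\sum_{\substack{d\mid c\\ \Nm(d)\leqslant\sqrt X/\Delta}}\mu(d).
\]
Almost all $a$ satisfy $\tau(uv)\leqslant(\log X)^5$, and for them $\sum_cw(c)K(a,c)\ll XV^{-1/6}$.

Suppose that $c=m\pi$, with $\Nm(c)\leqslant X$ and $\Nm(\pi)>\Delta\sqrt X$. The sum over $d$ is then the sum over all divisors of $m$. It equals $1$ if $m=1$ and $0$ otherwise. By Theorem \ref{thm:large}, the other moduli contribute at most $\delta X$ for almost all $a$. Hence $\sum_\pi K(a,\pi)W(\Nm(\pi)/X)\ll\delta X$, and removing $W$ costs $O(\delta X)$.
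\end{proof}

We now describe the proof of Theorem \ref{thm:large}. Almost every parameter can be written $a=a_0tb/\ell$ with three large primes $t,b,\ell$. Consider a modulus $mn$ whose two factors have the same size. The identity
\begin{equation}\label{eq:recip}
\frac{b\,\ov{\ell n}}m+\frac{b\,\ov{\ell m}}n+\frac{b\,\ov{mn}}\ell\equiv\frac b{\ell mn}\pmod R
\end{equation}
joins a fraction with denominator $m$ to a fraction with denominator $n$, and so defines a graph. Up to sign and a very small error, each step in this graph is a translation by an $\ell$-torsion point. As $b$ and $\ell$ vary, these points are evenly spread, and the random walk therefore spreads over many vertices.

If the sums did not cancel, the sequences $(K(a_0tx,m))_t$ attached to the vertices $x/m$ would stay correlated along the walk. Katz's monodromy theorem shows that too few pairs of vertices can be correlated. For moduli with three factors, the Cauchy-Schwarz inequality leads to a graph of the same kind, whose degrees are controlled by a lattice point count.

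\begin{rem}
(1) We do not prove \eqref{eq:first} for any prescribed $a$. Nor does Theorem \ref{thm:primes} give sign changes at primes, since we have no lower bound for $\sum|\cos\theta_{a,\pi}|$. The average over denominators is essential to the method, since it supplies the torsion points in \eqref{eq:recip}.

(2) Automorphic forms enter only in Theorem \ref{thm:prog}. The lack of an analogue of that theorem for the higher symmetric powers is the reason why Theorem \ref{thm:primes} is limited to the first moment.

(3) Several devices are borrowed. The treatment of the exceptional spectrum follows \cite{DI} and \cite[Proposition 4.5]{Lou}; we use automorphic kernels in place of a Kuznetsov formula, in the spirit of \cite{GM}. The use of H\"older's inequality to produce complete sums of products is classical; see \cite{FKM,Xi}. The comparison of a count of paths with a large family of approximate eigenfunctions comes from Sarnak and Xue \cite{SX} and Bourgain and Gamburd \cite{BG}. The removal of a periodic factor by the Cauchy-Schwarz inequality appears in \cite[Proposition 7.2]{FM} and \cite[Lemma 4.9]{MX}.
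\end{rem}

Sections \ref{sec:meta} and \ref{sec:prog} contain the proof of Theorem \ref{thm:prog}. The vertical estimates are in Section \ref{sec:vert} and the random walk is in Section \ref{sec:walk}. Theorem \ref{thm:two} is proved in Section \ref{sec:two}, and Theorem \ref{thm:large} in Section \ref{sec:three}.

\begin{notations}
We write $F\lesssim G$ for $|F|\leqslant(\log X)^{O(1)}G$, and $F\approx G$ for $F\lesssim G\lesssim F$. The notation $m\sim M$ means $M<\Nm(m)\leqslant2M$. The symbol $\E$ denotes an average over a finite set. We write $\tau(c)$ and $\omega(c)$ for the numbers of ideal divisors and of prime ideal divisors of $c$. In a congruence or an exponential sum, $\ov x$ is an inverse of $x$. The number $X$ is always large.
\end{notations}

\section{Cubic Kloosterman sums and metaplectic forms}\label{sec:meta}

In this section and the next, $a=u/v\in\cA$ is fixed and $\tau(uv)\lesssim1$. For primary $c$ coprime to $v$, let
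\[
K_3(a,c)=\sum_{x\,(\mathrm{mod}\ c)}^*\left(\frac xc\right)_{\!3}e\left(\frac{u\ov v(x+\ov x)}c\right).
\]
If $c$ is also coprime to $u$, then $K_3(a,c)=S(a,c)$; see \cite{DuI} and \cite[Proposition 2.1]{Lou}.

Write any non-zero $c\in R$ as $c_1c_2$, where $c_1$ is primary and coprime to $6uv$, and every prime factor of $c_2$ divides $6uv$. Put $\fw(c)=\tau(c)\Nm(c_2)^{1/2}$. This function is submultiplicative. Since $\tau(uv)\lesssim1$, comparison with an Euler product gives
\begin{equation}\label{eq:fw}
\sum_{\substack{0<\Nm(c)\leqslant X^2\\ D\mid c}}\frac{\fw(c)}{\Nm(c)}\lesssim\frac{\fw(D)}{\Nm(D)}.
\end{equation}

Let $\Gamma(q)$ and $\Gamma_0(D)$ be the usual congruence subgroups of $\SL_2(R)$. We write matrices as $\gamma=\left(\begin{smallmatrix}p&*\\c&p'\end{smallmatrix}\right)$. The Kubota symbol is given on $\Gamma(3)$ by $\kappa(\gamma)=(c/p)_3$ if $c\neq0$, and by $1$ if $c=0$. It extends to a character of $\SL_2(\Z)\Gamma(3)$ which is trivial on $\SL_2(\Z)$; see \cite{Pat} and \cite[\S2]{Lou}.

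Let $q=3v$. Let $D$ and $c_0$ be primary and coprime to $q$, and put
\[
\Gamma=\Gamma(q)\cap\Gamma_0(D),\qquad
\cG=\{\gamma\in\Gamma_0(D):p\equiv p'\equiv0,\ c\equiv c_0\ (\mathrm{mod}\ q)\}.
\]
Then $\cG$ is a coset $\gamma_0\Gamma=\Gamma\gamma_0$, contained in $\SL_2(\Z)\Gamma(3)$. For $\cH=\Gamma$ or $\cG$, and $c\neq0$, define
\[
K_\cH(c)=\sum_\gamma\kappa(\gamma)\,e\left(\frac{a(p+p')}c\right).
\]
Here $\gamma\in\cH$ has lower left entry $c$, the entries $p,p'$ are taken modulo $qc$, and $a$ is regarded as a complex number.

\begin{lem}\label{lem:kloo}
We have $K_\cG(c)=K_3(a,c)$ if $D\mid c$ and $c\equiv c_0\pmod q$, and $K_\cG(c)=0$ otherwise. We have $K_\Gamma(c)=0$ unless $qD\mid c$. In both cases $|K_\cH(c)|\leqslant\fw(c)\Nm(c)^{1/2}$.
\end{lem}

\begin{proof}
For $\gamma\in\cG$, multiplication on the left by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ shows that $\kappa(\gamma)=(p/c)_3$. The entries $p,p'$ are multiples of $q$ and are inverse to each other modulo $c$. Moreover $e(ap/c)=e(u\ov vp/c)$, because $v\mid p$. This gives the first assertion, and the second is clear.

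For $\gamma\in\Gamma$, the conditions are $p\equiv1\pmod q$ and $pp'\equiv1\pmod{qc}$. By cubic reciprocity $\kappa(\gamma)=(p/c_1)_3(c_2/p)_3$, and the last factor depends only on $p$ modulo $qc_2$.

In both cases the Chinese remainder theorem therefore splits off a sum of at most $\Nm(c_2)$ terms. The remaining factors are cubic Kloosterman sums to the moduli $\pi^j\,\|\,c_1$, with parameters coprime to $\pi$. Each is at most $2\Nm(\pi)^{j/2}$, by Weil's bound if $j=1$ and by stationary phase if $j\geqslant2$.
\end{proof}

Let $\mathbb H=\C\times\R_{>0}$ be hyperbolic space. We need the following consequence of the cubic Shimura correspondence of Flicker \cite{Fli}; compare \cite[Theorem 3.4]{Lou}.

\begin{thm}\label{thm:gap}
For every congruence subgroup $\Gamma$ of $\Gamma(3)$, the spectrum of the Laplacian on $L^2(\Gamma\backslash\mathbb H,\kappa)$ consists of numbers $1-s^2$ with $s\in i\R\cup[0,\frac13]$.
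\end{thm}

Indeed, the continuous spectrum has $s\in i\R$. A discrete eigenform with parameter $s$ corresponds to a unitary automorphic representation of $\mathrm{GL}_2$ with parameter $3s$.

Let $\Phi$ be a continuous, compactly supported function of the hyperbolic distance $\varrho$. The associated integral operator on $L^2(\Gamma\backslash\mathbb H,\kappa)$ is the function of the Laplacian given by the Selberg transform \cite{EGM}
\begin{equation}\label{eq:selberg}
h_\Phi(s)=4\pi\int_0^\infty\Phi(\varrho)\,\frac{\sinh s\varrho}s\,\sinh\varrho\,d\varrho.
\end{equation}
For $0<y\leqslant1$, put
\[
J_\cH(\Phi)=\iint_{(\C/qR)^2}\sum_{\gamma\in\cH}\kappa(\gamma)\,\Phi\big(\mathrm{dist}(\gamma(x,y),(x',y))\big)\,e(a(x'-x))\,dx\,dx'.
\]

\begin{lem}\label{lem:compare}
If $|h_\Phi|\leqslant h_\Psi$ on $i\R\cup[0,\frac13]$, then $|J_\cG(\Phi)|\leqslant J_\Gamma(\Psi)$.
\end{lem}

\begin{proof}
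The operator whose kernel is the sum over $\cG$ is $h_\Phi$ followed by $f\mapsto\kappa(\gamma_0)f\circ\gamma_0^{-1}$. The latter map is unitary and commutes with the Laplacian. By Theorem \ref{thm:gap}, the quadratic form of this operator is bounded in absolute value by that of $h_\Psi$.

Apply this to the incomplete Poincar\'e series formed from the function $(x,y')\mapsto\xi(y')e(-ax)$ and unfold. The lemma follows on letting $\xi(y')y'^{-3}dy'$ tend to the Dirac mass at $y$.
\end{proof}

The Bruhat decomposition gives
\begin{equation}\label{eq:bruhat}
J_\cH(\Phi)=J^0_\cH(\Phi)+\sum_{c\neq0}K_\cH(c)I_\Phi(c),\qquad
I_\Phi(c)=\iint_{\C^2}\Phi(\varrho)\,e(a(x'-x))\,dx\,dx'.
\end{equation}
The term $J^0$ comes from $c=0$. It vanishes for $\cG$, and
\[
J^0_\Gamma(\Phi)\ll\Nm(q)\,y^2\int_0^\infty|\Phi(\varrho)|\sinh\varrho\,d\varrho.
\]
In $I_\Phi(c)$, the number $\varrho$ is the distance from $\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)(x,y)$ to $(x',y)$. With $\sigma=1+|x|^2/y^2$ and $\sigma'=1+|x'|^2/y^2$, a direct computation gives
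\[
2\cosh\varrho=y^2\Nm(c)\sigma\sigma'+2y^{-2}\,\Re(xx'c/\ov c)+y^{-2}\Nm(c)^{-1}.
\]
Since $|xx'|\leqslant y^2\sqrt{\sigma\sigma'}$, it follows that
\begin{equation}\label{eq:dist}
\Big|\sqrt{2\cosh\varrho}-y\sqrt{\Nm(c)\sigma\sigma'}\Big|\leqslant y^{-1}\Nm(c)^{-1/2}.
\end{equation}
For functions of $\sigma$ and $\sigma'$ alone, $dx\,dx'=\pi^2y^4\,d\sigma\,d\sigma'$.

\section{Sums over arithmetic progressions}\label{sec:prog}

\begin{prop}\label{prop:prog}
Let $W$ be as in Theorem \ref{thm:prog} and suppose that $\Nm(D)^2\leqslant X/\Delta$. Then
\[
\Sigma:=\sum_{\substack{D\mid c\\ c\equiv c_0\,(\mathrm{mod}\ q)}}\frac{K_3(a,c)}{\sqrt{\Nm(c)}}\,W\left(\frac{\Nm(c)}X\right)\lesssim\frac{\fw(D)}{\Nm(D)}\,XV^{-3}.
\]
\end{prop}

\begin{proof}
Put $y=U^{-1/2}V^{-3}$ and $Z=Xy^2$. Then $|a|y\leqslant V^{-3}$ and $y^{-1}=X^{o(1)}$. Let
\[
W_1(t)=t^{1/2}W(t),\qquad W_2(t)=(tW_1'(t))',\qquad\Phi(\varrho)=W_2\left(\frac{2\cosh\varrho}Z\right).
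\]

We first relate $\Sigma$ to $J_\cG(\Phi)$. By \eqref{eq:dist}, $\Phi(\varrho)$ differs from $W_2(\Nm(c)\sigma\sigma'/X)$ by $O(X^{-1/3})$, and both vanish unless $\Nm(c)\sigma\sigma'\leqslant2X$. This region has measure $\lesssim y^4X/\Nm(c)$, and on it
\[
e(a(x'-x))=1+O\big(V^{-3}(X/\Nm(c))^{1/2}\big).
\]
An integration by parts gives, for $t_0>0$,
\[
\int_1^\infty\!\!\int_1^\infty W_2(t_0\sigma\sigma')\,d\sigma\,d\sigma'=\frac1{t_0}\int_{t_0}^\infty W_2(t)\log\frac t{t_0}\,dt=\frac{W_1(t_0)}{t_0}.
\]
Hence $I_\Phi(c)=\pi^2y^4(X/\Nm(c))^{1/2}W(\Nm(c)/X)$, with an error $\lesssim y^4V^{-3}(X/\Nm(c))^{3/2}$. Lemma \ref{lem:kloo} and \eqref{eq:fw} now show that
\begin{equation}\label{eq:geom}
\Sigma-\frac{J_\cG(\Phi)}{\pi^2y^4\sqrt X}\lesssim\frac{\fw(D)}{\Nm(D)}\,XV^{-3}.
\end{equation}

We next construct a majorant. Integration by parts in \eqref{eq:selberg} gives
\[
h_\Phi(s)\lesssim Z^{1+\Re s}(1+|s|)^{-4},\qquad s\in i\R\cup[0,\tfrac13].
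\]
Let $\phi$ be the convolution square of the function $\exp(-|\varrho|)\max(1-|\varrho|,0)$ on $\R$. It is even, of class $C^2$, and supported in $[-2,2]$. Its Fourier transform is the square of the convolution of a Cauchy kernel with a Fej\'er kernel. So $\hat\phi(s)=\int\phi(\varrho)\exp(s\varrho)\,d\varrho$ is $\gg(1+|s|)^{-4}$ on $i\R\cup[0,\frac13]$. For $1\leqslant Y\leqslant Z$, let
\[
\Psi(\varrho)=\frac{-1}{2\pi\sinh\varrho}\,\frac d{d\varrho}\Big(3\phi(\varrho)+\phi(\varrho-\log Y)+\phi(\varrho+\log Y)\Big).
\]
This function is continuous, is $O(\exp(-\varrho))$, and vanishes for $\varrho>2+\log Y$. By \eqref{eq:selberg},
\[
h_\Psi(s)=\hat\phi(s)(3+Y^s+Y^{-s})\gg Y^{\Re s}(1+|s|)^{-4}.
\]
Lemma \ref{lem:compare} therefore gives
\begin{equation}\label{eq:spec}
J_\cG(\Phi)\lesssim Z\,(Z/Y)^{1/3}J_\Gamma(\Psi).
\end{equation}

If $\Nm(D)<4y^{-2}$, take $Y=1$. The points occurring in $J_\Gamma(\Psi)$ may be chosen at distance $o(\log X)$ from $(0,1)$, so counting matrices gives $J_\Gamma(\Psi)\leqslant X^{o(1)}$. The second term on the left of \eqref{eq:geom} is then at most $X^{5/6+o(1)}$, which is sufficient.

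If $\Nm(D)\geqslant4y^{-2}$, take $Y=y^2\Nm(D)^2$. For non-zero $c$ divisible by $D$, \eqref{eq:dist} shows that $\exp(\varrho)\asymp y^2\Nm(c)\sigma\sigma'$. Thus $I_\Psi(c)\lesssim y^2/\Nm(c)$, and $I_\Psi(c)=0$ unless $\Nm(c)\ll\Nm(D)^2$. By \eqref{eq:bruhat}, Lemma \ref{lem:kloo} and \eqref{eq:fw},
\[
J_\Gamma(\Psi)\lesssim Vy^2+y^2\sum_{\substack{0<\Nm(c)\ll\Nm(D)^2\\ D\mid c}}\frac{\fw(c)}{\Nm(c)^{1/2}}\lesssim Vy^2\fw(D).
\]
On inserting this in \eqref{eq:spec}, the powers of $y$ cancel:
\[
\frac{J_\cG(\Phi)}{y^4\sqrt X}\lesssim V\fw(D)\sqrt X\left(\frac X{\Nm(D)^2}\right)^{1/3}\leqslant\frac{\fw(D)}{\Nm(D)}\,XV\Delta^{-1/6}.
\]
Since $\Delta\geqslant V^{24}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prog}]
Only $c$ and $d$ coprime to $v$ contribute. We detect that $c$ is square-free and coprime to $u$ by the sum of $\mu(f_1)\mu(f_2)$ over the divisors $f=f_1f_2^2$ of $c$, with $f_1\mid u$ and $(f_2,u)=1$. This leaves sums of $K_3(a,c)\Nm(c)^{-1/2}$ over the multiples of $D=[d,f]$.

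If $\Nm(f)\leqslant V$, we apply Proposition \ref{prop:prog} to each of the $O(V)$ classes $c_0$. Otherwise we use the bound $\lesssim X\fw(D)/\Nm(D)$, which follows from \eqref{eq:fw}. In both cases the sum is
\[
\lesssim X\,\frac{\fw(D)}{\Nm(D)}\left(\frac{\Nm(f)}V\right)^{1/5}.
\]
Summing over $d$ with \eqref{eq:fw}, we obtain
\[
XV^{-1/5}\sum_f\tau(f)\fw(f)\Nm(f)^{-4/5},
\]
up to a power of $\log X$. Since $\fw(f)\ll\tau(f)\Nm(f_1)^{1/2}$ and $\tau(u)\lesssim1$, the sum over $f$ is $\lesssim1$.
\end{proof}

\section{Vertical estimates}\label{sec:vert}

For $j\geqslant0$ let $\sym_j\theta=\sin((j+1)\theta)/\sin\theta$. For $c$ square-free and coprime to $uv$, put
\[
K^{(j)}(a,c)=\prod_{\pi\mid c}\sym_j\theta_{a\ov{(c/\pi)},\pi},
\]
and put $K^{(j)}(a,c)=0$ for all other $c$. Then $K^{(1)}=K$ and $|K^{(j)}(a,c)|\leqslant\tau(c)^j$. These functions are even in $a$, and for coprime $m,n$ we have
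\begin{equation}\label{eq:mult}
K^{(j)}(a,mn)=K^{(j)}(a\ov n,m)\,K^{(j)}(a\ov m,n).
\end{equation}

We first cover the family $\cA$ by product sets. Fix $\alpha'$ and $\beta'$ with
\[
\tfrac12(\alpha+\beta)<\alpha'<\alpha,\qquad0<\beta'<\beta,\qquad\alpha'+\beta'>1.
\]

\begin{defi}
Let $T,B\in[\exp((\log X)^{\alpha'}),U]$ and $L\in[\exp((\log X)^{\beta'}),V]$. Let $\cT,\cB,\cL$ be the sets of primary primes $t\sim T$, $b\sim B$, $\ell\sim L$. For non-zero $u_0,v_0\in R$, the family of parameters
\[
a=\frac{u_0tb}{v_0\ell},\qquad(t,b,\ell)\in\cT\times\cB\times\cL,
\]
is called a \emph{block}. We write $a_0=u_0/v_0$. A sum $\Sigma(a)$ is \emph{negligible} if, for every $A$, the average of $|\Sigma(a)|$ over each block is $O(X(\log X)^{-A})$, uniformly in the block and in the data defining $\Sigma$.
\end{defi}

Note that $B$ exceeds every fixed power of $\Delta L$.

\begin{lem}\label{lem:blocks}
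If $\Sigma$ is negligible and $A>0$, then $|\Sigma(a)|\leqslant X(\log X)^{-A}$ for almost all $a\in\cA$.
\end{lem}

\begin{proof}
Let $0<\alpha_1<\alpha_2<\alpha$. By the upper bound sieve, the proportion of $u$ with no prime factor satisfying $(\log X)^{\alpha_1}<\log\Nm(\pi)\leqslant(\log X)^{\alpha_2}$ is $O((\log X)^{\alpha_1-\alpha_2})$. We use this for two disjoint ranges of exponents in $(\alpha',\alpha)$, and likewise for $v$ with one range in $(\beta',\beta)$.

Thus almost every $a$ lies in a block for which $T,B,L$ are powers of $2$, $\Nm(u_0)\leqslant U/TB$ and $\Nm(v_0)\leqslant V/L$. The total size of these blocks is $O(UV(\log X)^3)$. Markov's inequality completes the proof.
\end{proof}

The next lemma is the joint form of the vertical Sato-Tate law.

\begin{lem}\label{lem:katz}
There is a finite set of primes outside of which the following holds. Let $j\geqslant1$, and let $t_1,\dots,t_r$ be invertible modulo $\pi$. Suppose that one of the $t_i^2$ is congruent to none of the others. Then
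\[
\Bigg|\sum_{x\,(\mathrm{mod}\ \pi)}^*\prod_{i=1}^r\sym_j\theta_{t_ix,\pi}\Bigg|\leqslant(j+1)^r\,\Nm(\pi)^{1/2}.
\]
\end{lem}

\begin{proof}
We use the following results of Katz \cite[\S\S7.9--7.10]{Kat}. The function $x\mapsto-2\cos\theta_{x,\pi}$ is the trace function of a lisse sheaf on $\mathbb G_m$ of rank $2$ and weight $0$, with trivial determinant. The sheaf is tame at $0$. The wild inertia group at infinity acts through the Artin-Schreier characters of $2x$ and $-2x$, since $\pm2$ are the critical values of $x^3-3x$. In large characteristic the geometric monodromy group is $\SL_2$ \cite[Theorem 7.10.5]{Kat}.

For the pull-back by $x\mapsto tx$, the ratios of the two wild characters are those of $\pm4tx$. Pull-backs with different values of $t^2$ are therefore not isomorphic up to a twist of rank one. By the Goursat-Kolchin-Ribet criterion \cite[Proposition 1.8.2]{Kat}, their joint monodromy group is a product of copies of $\SL_2$.

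By hypothesis, one of these copies acts on the tensor product of the $r$ symmetric powers through a single factor $\mathrm{Sym}^j$. Hence $H^2_c$ vanishes. The slopes at infinity are at most $1$, so the Euler-Poincar\'e formula gives $\dim H^1_c\leqslant(j+1)^r$. The lemma follows from Deligne's theorem \cite{Del}.
\end{proof}

From now on $\cT'$ denotes a subset of $\cT$ with $\sharp\cT'\gtrsim T$. We put
\[
r=2\left\lceil\frac{50\log X}{\log T}\right\rceil,
\]
and $\bt=(t_1,\dots,t_r)$ runs over $(\cT')^r$.

\begin{lem}\label{lem:vert}
Fix $j\geqslant1$. If $\Nm(c)\leqslant X$ and $\tau(c)\lesssim1$, then
\[
\E_\bt\Bigg|\sum_{x\,(\mathrm{mod}\ c)}^*\prod_{i=1}^rK^{(j)}(t_ix,c)\Bigg|^4\leqslant X^{o(1)}\Nm(c)^2.
\]
\end{lem}

\begin{proof}
We may assume that $c$ is square-free. We have $\omega(c)\ll\log\log X$, so $(j+1)^{r\omega(c)}=X^{o(1)}$. The sum over $x$ factors over the primes dividing $c$, and vanishes if some $t_i$ divides $c$. Let $f$ be the product of those $\pi\mid c$ modulo which each $t_i^2$ is congruent to another one. By Lemma \ref{lem:katz}, the sum is at most $X^{o(1)}\Nm(cf)^{1/2}$. As $T=X^{o(1)}$, it suffices to show that $\Nm(f)\geqslant(9T)^4$ has probability at most $X^{-2}$.

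Let $f_i$ be the greatest common divisor of $c$ and $\prod_{i'<i}(t_i^2-t_{i'}^2)$. Each prime factor of $f$ divides at least $r/2$ of the $f_i$. Therefore at least $r/3$ of the divisors $(f,f_i)$ have norm at least $\Nm(f)^{1/4}$. So if $\Nm(f)\geqslant(9T)^4$, then $\Nm(f_i)\geqslant9T$ for at least $r/3$ indices $i$.

Given $t_1,\dots,t_{i-1}$ and the value of $f_i$, the prime $t_i$ lies in one of at most $(2r)^{\omega(c)}$ classes modulo $f_i$. If $\Nm(f_i)\geqslant9T$, each class contains at most one element of $\cT$. The conditional probability that $\Nm(f_i)\geqslant9T$ is thus at most $(4r)^{\omega(c)}/\sharp\cT'\leqslant T^{-1/2}$. The probability to be estimated is at most $2^rT^{-r/6}\leqslant X^{-2}$.
\end{proof}

\section{A random walk}\label{sec:walk}

Let $d=1$ or $2$, and let $\mathbb T=(\C/R)^d$. We consider a bipartite multigraph with a non-empty set of edges $E$, and with sides $\cF_1,\cF_2$ satisfying $\sharp\cF_i\leqslant F_i$. Each vertex $y$ has a \emph{position} $z(y)\in\mathbb T$. Each edge has a \emph{label} $(\ell,\lambda)$, where $\ell\in\cL$, $\lambda\in\mathbb T$ and $\ell\lambda=0$. For each $t\in\cT'$ we are given a function $g_t$ from the vertices to $[-1,1]$, and we write $g_\bt=g_{t_1}\cdots g_{t_r}$.

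\begin{prop}\label{prop:walk}
Assume the following.
\begin{itemize}
\item[(i)] For each edge, with ends $y_1,y_2$ and label $(\ell,\lambda)$, the point $z(y_1)+z(y_2)+\lambda$ is within $X^{-1/2+o(1)}$ of $0$.
\item[(ii)] For $i=1,2$, the number of pairs of edges with the same label and the same end in $\cF_i$ is $\lesssim(\sharp E)^2/(F_iL^{d+1})$.
\item[(iii)] For each edge, $|\E_{t\in\cT'}\,g_t(y_1)g_t(y_2)|\gtrsim1$.
\end{itemize}
Then
\[
\E_\bt\Big(\sum_{y\in\cF_1}g_\bt(y)\Big)^2\geqslant F_1X^{d-o(1)}.
\]
\end{prop}

\begin{proof}
We begin by pruning the graph. For $i=1,2$, group the edges according to their label and their end in $\cF_i$, and delete the groups with more than $\Lambda\,\sharp E/(F_iL^{d+1})$ members. By (ii), this removes at most a quarter of the edges if $\Lambda$ is a large enough power of $\log X$.

Then delete, one at a time, the vertices of $\cF_i$ whose degree is less than $\sharp E/(8F_i)$. This removes at most another quarter of the edges. Let $E'$ be the set of remaining edges.

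There are $O(L^{d+1})$ labels, so the remaining vertices of $\cF_i$ have degree $\approx\sharp E/F_i$. Let $P$ be the operator of the simple random walk on the pruned graph. It is self-adjoint for the measure $\nu(y)=\deg(y)/\sharp E'$, which gives mass $1$ to each side and is $\lesssim1/F_i$ on $\cF_i$. From any vertex, the probability that the next step has a given label is $\lesssim L^{-d-1}$.

Put $k=2\lceil5\log X/\log L\rceil$. We claim that, for all remaining $y,y'\in\cF_1$,
\begin{equation}\label{eq:spread}
P^k(y,y')\leqslant X^{-d+o(1)}.
\end{equation}
By (i), the labels $(\ell_i,\lambda_i)$ along a path from $y$ to $y'$ are such that $\sum(-1)^i\lambda_i$ lies in a ball of radius $X^{-1/2+o(1)}$ determined by $y$ and $y'$. Fix $\ell_1,\dots,\ell_k$, and let $f$ be the product of the distinct primes among them. The map $(\lambda_i)\mapsto\sum(-1)^i\lambda_i$ is a homomorphism onto the $f$-torsion subgroup of $\mathbb T$. The proportion of the points of this subgroup which lie in the ball is
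\[
\ll\big(\Nm(f)^{-1}+X^{-1+o(1)}\big)^d.
\]
There are at most $(2L)^{dk}$ sequences $(\lambda_i)$ in all, and each sequence of labels has probability at most $(\log X)^{O(k)}L^{-(d+1)k}$. Since $(\log X)^{O(k)}=X^{o(1)}$, we obtain
\[
P^k(y,y')\leqslant X^{o(1)}\big(X^{-d}+\E_{\ell_1,\dots,\ell_k\in\cL}\,\Nm(f)^{-d}\big).
\]
If at least $k/2$ of the $\ell_i$ are distinct, then $\Nm(f)\geqslant X^5$. The other sequences form a proportion at most $2^k(k/\sharp\cL)^{k/2}\leqslant X^{-5+o(1)}$. This proves \eqref{eq:spread}.

Let $\delta\gtrsim1$ be the lower bound in (iii), and let $g_\bt^{(i)}$ be the restriction of $g_\bt$ to $\cF_i$. These restrictions have norm at most $1$ in $L^2(\nu)$. We raise (iii) to the even power $r$ and average over $E'$. This gives
\[
\delta^r\leqslant\E_\bt\langle Pg_\bt^{(1)},g_\bt^{(2)}\rangle\leqslant\E_\bt\|Pg_\bt^{(1)}\|\leqslant\Big(\E_\bt\langle P^kg_\bt^{(1)},g_\bt^{(1)}\rangle\Big)^{1/k}.
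\]
The last step is H\"older's inequality, first for the spectral measure of $P$ and then for the average over $\bt$; it uses that $k$ is even. Hence
\[
\delta^{rk}\leqslant\sum_{y,y'}\nu(y)P^k(y,y')\big(\E_t\,g_t(y)g_t(y')\big)^r,
\]
the sum being over the remaining vertices of $\cF_1$. The last factor is non-negative for all $y,y'\in\cF_1$. So we may insert \eqref{eq:spread} and restore the deleted vertices, to get
\[
\delta^{rk}\leqslant\frac{X^{-d+o(1)}}{F_1}\,\E_\bt\Big(\sum_{y\in\cF_1}g_\bt(y)\Big)^2.
\]
Finally $rk\ll(\log X)^{2-\alpha'-\beta'}$ and $\alpha'+\beta'>1$, so that $\delta^{rk}\geqslant X^{-o(1)}$.
\end{proof}

In the two applications below we argue by contradiction. If a sum is not negligible, there are a sequence $X\to\infty$ and blocks on which $\E|\Sigma(a)|\gtrsim X$. All estimates are understood along this sequence.

\section{Moduli with two factors}\label{sec:two}

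\begin{prop}\label{prop:two}
Fix $j\geqslant1$ and $j'\geqslant0$. Suppose that $MN\approx X$ and $M,N\leqslant\Delta\sqrt X$. Let $|w(m,n)|\leqslant1$, with support on the pairs $m\sim M$, $n\sim N$ for which $mn$ is square-free and $\tau(mn)\leqslant\Lambda$, where $\Lambda$ is a fixed power of $\log X$. Then
\[
\Sigma(a)=\sum_{m,n}w(m,n)\,K^{(j)}(a\ov n,m)\,K^{(j')}(a\ov m,n)
\]
is negligible.
\end{prop}

\begin{proof}
Suppose not. Then $\E|\Sigma(a)|^2\gtrsim X^2$. On expanding the square, we find a set $E$ of $\gtrsim X^2BL$ tuples $(m_1,n_1,m_2,n_2,b,\ell)$ such that
\begin{equation}\label{eq:two}
\Big|\E_{t\in\cT}\prod_{i=1,2}K^{(j)}(a\ov{n_i},m_i)\,K^{(j')}(a\ov{m_i},n_i)\Big|\gtrsim1.
\end{equation}
In each of them, the $m_i$ and $n_i$ are coprime to $u_0v_0b\ell$.

Let $\cF(M)$ be the set of pairs $(m,x)$, where $m\sim M$ is square-free and coprime to $u_0v_0$, $\tau(m)\leqslant\Lambda$, and $x$ is an invertible class modulo $m$. Such a pair has position $x/m$. We take $d=2$, $\cT'=\cT$, $\cF_1=\cF(M)^2$ and $\cF_2=\cF(N)^2$, with $F_1\asymp M^4$ and $F_2\asymp N^4$. An element of $E$ is an edge with ends and label
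\[
\big(m_i,b\,\ov{\ell n_i}\big)_{i=1,2},\qquad\big(n_i,b\,\ov{\ell m_i}\big)_{i=1,2},\qquad\Big(\ell,\big(b\,\ov{m_in_i}/\ell\big)_{i=1,2}\Big).
\]
On $\cF_1$ we put $g_t=\prod_i\Lambda^{-j}K^{(j)}(a_0tx_i,m_i)$, and on $\cF_2$ we do the same with $j'$. Condition (i) of Proposition \ref{prop:walk} follows from \eqref{eq:recip}, and (iii) is \eqref{eq:two}.

We check (ii) for $\cF_1$, the other side being symmetric. Take two edges with the same label and the same end in $\cF_1$, and mark the entries of the second by a tilde. They have the same $\ell,m_1,m_2$, and for $i=1,2$ the triple $(m_i,n_i,\tilde n_i)$ is a solution of
\begin{equation}\label{eq:coll}
b\tilde n\equiv\tilde bn\pmod{m\ell}.
\end{equation}

Fix $\ell$ and $b\neq\tilde b$. Then $f=(b\tilde n-\tilde bn)/m$ is a multiple of $\ell$ of norm $X^{o(1)}$, and it is non-zero because $b\nmid n$. For each $f$ there are $O(N^2/\Nm(f))$ pairs $(n,\tilde n)$, and these determine $m$. So \eqref{eq:coll} has $\lesssim N^2/L$ solutions. If $b=\tilde b$, the same argument applies to $(\tilde n-n)/m$, and there are $O(MN)$ further solutions with $n=\tilde n$.

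The number of pairs of edges is therefore
\[
\lesssim LB^2\,\frac{N^4}{L^2}+LB\,M^2N^2\ll\frac{B^2N^4}L\lesssim\frac{(\sharp E)^2}{F_1L^3},
\]
since $B\geqslant L^2(M/N)^2$.

Proposition \ref{prop:walk} now gives
\[
\E_\bt\Big(\sum_{(m,x)\in\cF(M)}\prod_{i=1}^rK^{(j)}(t_ix,m)\Big)^4\geqslant M^4X^{2-o(1)}.
\]
By Lemma \ref{lem:vert} and Minkowski's inequality, the left side is at most $M^6X^{o(1)}$. This is a contradiction, because $M^2=X^{1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The functions $\sym_j\theta_1\sym_{j'}\theta_2$ span a dense subspace of the continuous functions on $[0,\pi]^2$. Their integral for $\mu_{ST}\otimes\mu_{ST}$ is zero unless $j=j'=0$. So it suffices to show that their averages over the pairs of primes are small, for a finite set of $(j,j')\neq(0,0)$ depending on $\varepsilon$. By symmetry we may assume $j\geqslant1$.

There are $\asymp X/(\log X)^2$ pairs. We apply Proposition \ref{prop:two} with $M=N=\frac12\sqrt X$ and with $w$ the indicator function of the pairs of distinct primes, and then Lemma \ref{lem:blocks} with $A=3$.
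\end{proof}

\section{Moduli with three factors}\label{sec:three}

We start with the count which controls the degrees of the graph. Let $1\leqslant Z\leqslant N\leqslant M$. Let $\Xi$ be a set of tuples $(m,n,m',n',s)$ in which $m,n,m',n'$ are primary and pairwise coprime, and
\begin{equation}\label{eq:Xi}
\begin{gathered}
s\mid mn-m'n',\qquad\tau(smnm'n')\lesssim1,\\
\Nm(m),\Nm(m')\approx M,\qquad\Nm(n),\Nm(n')\approx N,\qquad\Nm(s)\approx Z.
\end{gathered}
\end{equation}
Then $s$ is coprime to $mnm'n'$. Choosing $s,m,n$, and then $m'n'$ in its class modulo $s$, we see that $\sharp\Xi\lesssim M^2N^2$.

\begin{lem}\label{lem:count}
The number of pairs of elements of $\Xi$ which have the same $m$, the same $n'$, and the same class $s\,\ov{m'n}$ modulo $mn'$, is $\lesssim M^2N^2$.
\end{lem}

\begin{proof}
Write the two elements as $(m_0,n_i,m_i,n_0,s_i)$, for $i=1,2$. The conditions are
\begin{equation}\label{eq:sys}
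m_0n_i\equiv m_in_0\pmod{s_i},\qquad s_1m_2n_2-s_2m_1n_1=\sigma m_0n_0,
\end{equation}
for some $\sigma\in R$ with $\Nm(\sigma)\lesssim Z$. If $\sigma=0$, coprimality forces $m_1n_1=m_2n_2$ and $s_1=s_2$, which leaves $\lesssim\sharp\Xi$ pairs. Assume from now on that $\sigma\neq0$.

We multiply the equation in \eqref{eq:sys} by $n_0$, reduce modulo $s_1$ and modulo $s_2$, and cancel $m_0$. This gives two congruences which do not involve the $m_i$:
\begin{equation}\label{eq:small}
s_2n_1^2\equiv-\sigma n_0^2\pmod{s_1},\qquad s_1n_2^2\equiv\sigma n_0^2\pmod{s_2}.
\end{equation}

Fix $n_0,n_1,s_1$ and $\sigma$, and put $f_1=(\sigma,s_1)$ and $f_2=(\sigma,n_1)$. The first congruence in \eqref{eq:small} leaves $\lesssim1$ values of $s_2$, and shows that $(s_1,s_2)=f_1$. The second then determines the invertible class $n_2^2$ modulo $s_2/f_1$. This class has $\lesssim1$ square roots. As $Z\leqslant N$, there are $\lesssim\Nm(f_1)N/Z$ values of $n_2$. Note also that $(n_1,n_2)$ divides $\sigma$ by \eqref{eq:sys}, and hence divides $f_2$.

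Once $s_2$ and $n_2$ are fixed, $(m_0,m_1)$ lies in the submodule of $R^2$ defined by
\[
m_0n_1\equiv m_1n_0\pmod{s_1},\qquad\sigma m_0n_0+s_2m_1n_1\equiv0\pmod{s_1n_2}.
\]
If $(0,x)$ belongs to this submodule, then $x=s_1x'$ with $n_2\mid s_2n_1x'$. So $x$ is a multiple of $s_1n_2/(n_1,n_2)$, and the index of the submodule is $I\gtrsim ZN/\Nm(f_2)$.

A submodule of index $I$ contains $O(1+M_1^2/I)$ coprime pairs with norms at most $M_1$. Indeed, if these pairs are all proportional, there are at most six. Otherwise the submodule has four $\R$-independent vectors of length $O(\sqrt{M_1})$, and the bound follows by comparing volumes. Since $ZN\leqslant M^2$, there are therefore $\lesssim\Nm(f_2)M^2/(ZN)$ pairs $(m_0,m_1)$. They determine $m_2$.

It remains to sum over the variables fixed at the start. We have $f_1f_2=(\sigma,s_1n_1)$, and the sum of its norm over $\sigma\neq0$ is $\lesssim Z\tau(s_1n_1)\lesssim Z$. There are $\lesssim N^2Z$ triples $(n_0,n_1,s_1)$. The total is
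\[
\lesssim N^2Z\cdot Z\cdot\frac NZ\cdot\frac{M^2}{ZN}=M^2N^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:three}
Suppose that $N\leqslant M\leqslant H\leqslant\sqrt X/\Delta$ and $X\lesssim HMN\leqslant X$. Let $|w(h,m,n)|\leqslant1$, with support on the triples $h\sim H$, $m\sim M$, $n\sim N$ for which $hmn$ is square-free and $\tau(hmn)\lesssim1$. Then
\[
\Sigma(a)=\sum_{h,m,n}w(h,m,n)\,K(a,hmn)
\]
is negligible.
\end{prop}

\begin{proof}
Suppose not. Put $Q=MN$ and $Z=Q/H$. Then $Q\leqslant X^{2/3}$ and $\Delta\leqslant Z\leqslant N$.

By \eqref{eq:mult}, $K(a,hmn)=K(a\,\ov{mn},h)K(a\ov h,mn)$, and the first factor depends only on $a$, $h$ and the class of $mn$ modulo $h$. We apply the Cauchy-Schwarz inequality to the sum over $h$ and over this class. This gives
\begin{equation}\label{eq:CS}
Q^2\lesssim\sum_{\substack{h,m,n,m',n'\\ mn\equiv m'n'\,(\mathrm{mod}\ h)}}\E_{b,\ell}\,\Big|\E_{t\in\cT}\,K(a\ov h,mn)K(a\ov h,m'n')\Big|,
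\end{equation}
where $(h,m,n)$ and $(h,m',n')$ lie in the support of $w$.

Write $mn-m'n'=hs'$. For given $h,m,n$ there are $O(Z)$ values of $s'$, and each gives $\lesssim1$ pairs $(m',n')$. So the sum has $\lesssim HQZ=Q^2$ terms, each of size $\lesssim1$.

Let $\Lambda$ be a power of $\log X$. Each of the conditions
\[
\Nm(s')\leqslant Z/\Lambda,\qquad\tau(s')>\Lambda,\qquad\Nm((s',mn))>\Lambda
\]
holds for $\lesssim Z/\Lambda$ values of $s'$, the implied power of $\log X$ being independent of $\Lambda$. Taking $\Lambda$ large enough, we may discard these terms from \eqref{eq:CS}.

We next remove the common factor $f=(mn,m'n')=(s',mn)$, whose norm is now at most $\Lambda$. Put $s=s'/f$ and $m_1=m/(m,f)$, and define $n_1,m_1',n_1'$ in the same way. These four numbers are pairwise coprime, and
\[
m_1n_1-m_1'n_1'=hs.
\]
Thus $\ov h\equiv-s\,\ov{m_1'n_1'}$ modulo $m_1n_1$, and $\ov h\equiv s\,\ov{m_1n_1}$ modulo $m_1'n_1'$. Using \eqref{eq:mult} and the evenness of $K$, we find
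\[
K(a\ov h,mn)K(a\ov h,m'n')=K\big(a\,\ov{hm_1n_1},f\big)\,K\big(a\,\ov{hm_1'n_1'},f\big)\,K\big(a\ov fs,m_1n_1m_1'n_1'\big).
\]
The first two factors on the right are $\lesssim1$, and depend on $t$ only through its class modulo $f$.

There are $\lesssim1$ choices for $f$ and for this class, and each tuple $(m_1,n_1,m_1',n_1',s)$ comes from $\lesssim1$ terms of \eqref{eq:CS}. We apply the pigeonhole principle and drop the subscripts. We obtain an element $f$, a set $\cT'\subset\cT$ with $\sharp\cT'\gtrsim T$, a set $\Xi$ satisfying \eqref{eq:Xi}, and a set $E\subset\Xi\times\cB\times\cL$ with $\sharp E\gtrsim Q^2BL$, on which
\begin{equation}\label{eq:three}
\Big|\E_{t\in\cT'}\,K\big(a\ov fs,mnm'n'\big)\Big|\gtrsim1.
\end{equation}

We now split the new modulus as $mn'\cdot m'n$. Let $\cF_1$ and $\cF_2$ be two copies of the set of triples $(m,n,x)$ such that
\begin{itemize}
\item $\Nm(m)\leqslant2M$ and $\Nm(n)\leqslant2N$;
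\item $mn$ is square-free and coprime to $u_0v_0f$, and $\tau(mn)\leqslant\Lambda$;
\item $x$ is an invertible class modulo $mn$.
\end{itemize}
Such a triple has position $x/(mn)$, and we put $g_t=\Lambda^{-1}K(a_0\ov ftx,mn)$. We take $d=1$ and $F_1=F_2\asymp Q^2$. An element of $E$ is an edge with ends and label
\[
\big(m,n',bs\,\ov{\ell m'n}\big),\qquad\big(m',n,bs\,\ov{\ell mn'}\big),\qquad\big(\ell,\ bs\,\ov{mnm'n'}/\ell\big).
\]
By \eqref{eq:mult} and \eqref{eq:three}, condition (iii) of Proposition \ref{prop:walk} holds. By \eqref{eq:recip}, the sum in condition (i) is $bs/(\ell mnm'n')$. Its norm is $\lesssim BZ/Q^2=X^{-1+o(1)}$, so (i) holds.

We check (ii) for $\cF_1$; the other side follows on exchanging $(m,n)$ and $(m',n')$. Take two edges with the same label and the same end in $\cF_1$, and mark the entries of the second by a tilde. They have the same $\ell,m,n'$, and
\[
\Theta=bs\,\tilde m'\tilde n-\tilde b\tilde s\,m'n\equiv0\pmod{mn'\ell}.
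\]
Let $\rho(m,n',x)$ be the number of elements of $\Xi$ with given $m,n'$ and with $s\,\ov{m'n}\equiv x\pmod{mn'}$. For fixed $b$ and $\tilde b$, the number of pairs in $\Xi$ with the same $m,n'$, coprime to $b\tilde b$, and with $mn'\mid\Theta$, is
\[
\sum_{m,n',x}\rho(m,n',x)\,\rho(m,n',bx/\tilde b)\leqslant\sum_{m,n',x}\rho(m,n',x)^2\lesssim Q^2,
\]
by Lemma \ref{lem:count}. If $\Theta\neq0$, there are $O(\log X)$ possible primes $\ell$. If $\Theta=0$, coprimality gives $\tilde m'\tilde n=m'n$ and $\tilde b\tilde s=bs$, so the first edge leaves $\lesssim1$ choices for the second. The number of pairs of edges is therefore
\[
\lesssim Q^2B^2+Q^2BL\lesssim\frac{(\sharp E)^2}{F_1L^2}.
\]

Proposition \ref{prop:walk} gives $\E_\bt(\sum_{\cF_1}g_\bt)^2\geqslant Q^2X^{1-o(1)}$. On the other hand, $\cF_1$ consists of $O(Q)$ complete sets of invertible classes, to moduli of norm $O(Q)$. By Lemma \ref{lem:vert}, the same quantity is at most $Q^3X^{o(1)}$. This contradicts $Q\leqslant X^{2/3}$.
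\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We have $|w(c)K(a,c)|\leqslant\tau(c)^2$. At the cost of $O(X(\log X)^{-A-1})$ for every $a$, we may therefore restrict to square-free $c$ with $\Nm(c)\gtrsim X$ and $\tau(c)\lesssim1$. We choose one factorization of each such $c$.

If $c$ has a divisor with norm in $[\sqrt X/\Delta,\Delta\sqrt X]$, then $c=mn$ with both norms at most $\Delta\sqrt X$.

Suppose that it has no such divisor. Then all its prime factors have norm less than $\sqrt X/\Delta$. Start from the factorization into primes and, as long as there are at least four factors, replace the two smallest by their product. This product has norm at most $\sqrt X$, and hence less than $\sqrt X/\Delta$. We arrive at $c=hmn$, with all three norms less than $\sqrt X/\Delta$.

After a dyadic decomposition, the sum becomes a combination of $\lesssim1$ sums, with coefficients $\lesssim1$. Each of them is negligible, by Proposition \ref{prop:two} with $j=j'=1$ or by Proposition \ref{prop:three}. Lemma \ref{lem:blocks} completes the proof.
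\end{proof}

\end{document}
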